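\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}{Remark}[section]
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}

\title{Large time behavior of large data solutions to the\\ Vlasov-Navier-Stokes system on the whole space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider weak solutions of arbitrary size to the Vlasov-Navier-Stokes system on $\R^3\times\R^3$. We prove that the fluid always comes to rest. So do the particles, with a density bounded uniformly in time, except possibly for a set whose mass is at most proportional to the Stokes number. If the $L^{3/2}$ norm of the density is $o(t)$, we obtain the exact asymptotics of the whole solution: the fluid approaches the self-similar Stokes flow carrying the total momentum $P$, and the particles acquire the common velocity $\frac23(4\pi t)^{-3/2}P$. Finally, a density which is $O(t^\gamma)$ with $\gamma<3$ converges in $L^1$, and for data decaying in velocity, a density which is $O(t^2)$ is bounded. Whether an unforced solution can violate the $o(t)$ condition is left open. We show that an arbitrarily small force can make it do so, and prevent relaxation.
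\end{abstract}

\section{Introduction}

This paper deals with the Vlasov-Navier-Stokes system on $\R^3\times\R^3$,
\begin{align}
\label{eq:vlasov}\partial_t f+v\cdot\nabla_x f+\dv_v[f(u-v)]&=0,\\
\label{eq:ns}\partial_t u+u\cdot\nabla u-\Delta u+\nabla p&=F,\qquad \dv u=0,
\end{align}
where
\[
\rho_f:=\int_{\R^3}f\,\dd v,\qquad j_f:=\int_{\R^3}vf\,\dd v,\qquad F:=j_f-\rho_fu .
\]
It models a spray. Particles with phase space density $f$ are dragged by a viscous fluid with velocity $u$, and act back on it through the Brinkman force $F$. Writing $\|\cdot\|_p$ for the norm of $L^p(\R^3)$, the \emph{energy} and the \emph{dissipation} are
\[
\E:=\frac12\|u\|_2^2+\frac12\iint f|v|^2\,\dd v\,\dd x,\qquad
\D:=\|\nabla u\|_2^2+\D_2,\qquad \D_2:=\iint f|v-u|^2\,\dd v\,\dd x .
\]
We use the solutions of \cite{BDGM,HK}, without normalizing the mass $M:=\iint f_0$.

\begin{defi}
A pair $(u_0,f_0)$ is \emph{admissible} if $u_0\in L^2$, $\dv u_0=0$, $0\le f_0\in L^1\cap L^\infty$ and $|v|^2f_0\in L^1$. A \emph{global weak solution} consists of a Leray solution $u\in L^\infty_{\rm loc}(\R_+;L^2)\cap L^2_{\rm loc}(\R_+;H^1)$ of \eqref{eq:ns} and a renormalized solution $0\le f\in L^\infty_{\rm loc}(\R_+;L^1\cap L^\infty)$ of \eqref{eq:vlasov}, with admissible initial data, such that
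\begin{equation}\label{eq:energy}
\E(t)+\int_s^t\D\le\E(s)\qquad\text{for $s=0$ and for almost every $s>0$, and for all $t\ge s$.}
\end{equation}
\end{defi}

The basic question is whether friction and viscosity bring every such solution to rest, and how.

\subsection{The case of small data}

The dissipation controls the kinetic energy of the particles through the inequality
\begin{equation}\label{eq:poincare}
\int\rho_f|\phi|^2\,\dd x\lesssim\|\rho_f\|_{3/2}\|\nabla\phi\|_2^2 .
\end{equation}
Since $\|f(t)\|_{L^\infty}$ grows like $e^{3t}$, no uniform bound on $\rho_f$ is available a priori. On $\mathbb T^3$, Choi and Kwon \cite{CK} proved exponential relaxation assuming that $\|\rho_f\|_{3/2}$ is bounded. Han-Kwan, Moussa and Moyano \cite{HKMM} obtained a bound on $\rho_f$ for small data, from the smallness of $\int\|\nabla u\|_\infty\,\dd t$.

Our starting point is the paper \cite{HK} of Han-Kwan, which carries this program to $\R^3$. It proves $\E(t)\lesssim t^{-\alpha}$ for all $\alpha<3/2$ when $\rho_f$ is bounded, and verifies this hypothesis for small regular data. Still for small data, Danchin \cite{Dan} reached $\E\lesssim t^{-3/2}$ and $\D\lesssim t^{-5/2}$, and showed that $\rho_f$ converges in $\dot W^{-1,1}$ at the rate $t^{-1/4}$. Large data have been treated on $\mathbb T^2$ by Danchin and Shou \cite{DS}. Their argument uses Trudinger's inequality and is specific to dimension two.

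\subsection{Main results}

No smallness of the data is assumed in this paper, and $u$ may have singularities. The first result holds for all weak solutions. Set
\[
N:=\min\Big(\|f_0\|_{L^1_v(L^\infty_x)},\ \|f_0\|_{L^\infty}^{2/5}\Big).
\]

\begin{thm}\label{thm:all}
There is a universal constant $C$ such that every global weak solution satisfies the following. First, $\|u(t)\|_2\to0$ as $t\to+\infty$. Second, $f=f^r+f^s$, where $f^r,f^s\ge0$ solve \eqref{eq:vlasov} and
\begin{equation}\label{eq:split}
\sup_{t\ge0}\|\rho_{f^r}(t)\|_\infty\le CN,\qquad \iint f^s\le CN\E(0),\qquad \lim_{t\to+\infty}\iint f^r(t)|v|^2=0 .
\end{equation}
Third, for each $t\geq 0$ there is a $1$-Lipschitz vector field $W(t,\cdot)$ such that
\begin{equation}\label{eq:mono}
\iint f^r(t,x,v)\,|v-W(t,x)|^2\,\dd v\,\dd x\le6\,\E(0)\,e^{-2t+2\sqrt t}.
\end{equation}
\end{thm}

\begin{rem}
Suppose that the drag and the Brinkman force carry a factor $1/\varepsilon$, where $\varepsilon$ is the Stokes number. Rescaling $t$ by $\varepsilon$ and $x$ by $\sqrt\varepsilon$ gives $\iint f^s\le C\varepsilon\|f_0\|_{L^1_v(L^\infty_x)}\E(0)$. For fine particles the exceptional mass is thus small, whatever the Reynolds number and the mass loading.
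\end{rem}

The main result describes the whole solution under a growth condition on the density. Let $\mathbb P$ be the Leray projector, with symbol $\mathbb P(\xi)$, and let $\widehat\phi(\xi)=\int e^{-ix\cdot\xi}\phi\,\dd x$. Define
\[
P:=\iint vf_0\,\dd v\,\dd x,\qquad \widehat{U_P}(t,\xi):=e^{-t|\xi|^2}\mathbb P(\xi)P .
\]
An integrable divergence free field has zero mean, so $P$ is the total momentum when $u_0\in L^1$.

\begin{thm}\label{thm:main}
Let $(u,f)$ be a global weak solution with $u_0\in L^1$, and assume that
\begin{equation}\label{eq:crit}
\|\rho_f(t)\|_{3/2}=o(t)\qquad\text{as }t\to+\infty .
\end{equation}
Then, as $t\to+\infty$,
\begin{gather}
\label{eq:fluid}\|u(t)-U_P(t)\|_2=o(t^{-3/4}),\qquad \E(t)=\frac{|P|^2}{3(8\pi t)^{3/2}}+o(t^{-3/2}),\\
\label{eq:tail}\iint f(t,x,v)\,\Big|v-\frac23\frac{P}{(4\pi t)^{3/2}}\Big|^2\,\dd v\,\dd x=o(t^{-3}).
\end{gather}
Moreover there is a measure $\rho^\infty$ of mass $M$ such that, in the quadratic Wasserstein distance,
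\begin{equation}\label{eq:W2}
\mathrm W_2\big(f(t),\rho^\infty\otimes\delta_{v=0}\big)=O(t^{-1/2}).
\end{equation}
\end{thm}

Since $\|\rho_f\|_{3/2}\le M^{2/3}\|\rho_f\|_\infty^{1/3}$, condition \eqref{eq:crit} holds if $\|\rho_f(t)\|_\infty=o(t^3)$. Growth bounds of this kind improve by themselves.

\begin{thm}\label{thm:gap}
Let $(u,f)$ be a global weak solution with $u_0\in L^1$.
\begin{enumerate}
\item[(i)] If $\|\rho_f(t)\|_\infty=O(t^\gamma)$ as $t\to+\infty$ for some $\gamma<3$, then $\rho^\infty\in L^1$ and $\|\rho_f(t)-\rho^\infty\|_1\to0$.
\item[(ii)] If $\|\rho_f(t)\|_\infty\lesssim(1+t)^2$ on $\R_+$, and $|v|^qf_0\in L^\infty$ for some $q>4$, then $\rho_f\in L^\infty(\R_+\times\R^3)$. In addition $\nabla u\in (L^1\cap L^2)(T,+\infty;L^\infty)$ for some $T>0$.
\end{enumerate}
\end{thm}

\begin{rem}
Theorems \ref{thm:main} and \ref{thm:gap}(i) apply in particular to the small solutions of \cite{HK,Dan} with $u_0\in L^1$. For these they add the exact profiles and the convergence in $L^1$, and they replace the rate $t^{-1/4}$ by $t^{-1/2}$. The law \eqref{eq:tail} is the analogue for sprays of the long time tail of Alder and Wainwright \cite{AW}.
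\end{rem}

A dense cloud of unit mass and radius $R$ has $\|\rho_f\|_{3/2}\sim1/R$. By the Stokes law, $1/R$ is also the time it needs to slow down. This suggests that the exponent in \eqref{eq:crit} is critical, which we can prove when a small force is allowed.

\begin{propo}\label{prop:forced}
Let $\kappa>1$ and $\delta>0$. There is a smooth global solution of \eqref{eq:vlasov}--\eqref{eq:ns}, with compactly supported data and with an extra force $G$ in \eqref{eq:ns}, such that
\[
\int_0^{+\infty}\big(\|G\|_1+\|G\|_{\dot H^{-1}}^2\big)\,\dd t\le\delta,\qquad \|\rho_f(t)\|_{3/2}=O(t^\kappa),\qquad \lim_{t\to+\infty}\E(t)=\frac12 .
\]
\end{propo}

\begin{rem}
These results do not settle the large data problem completely. We do not know whether \eqref{eq:crit} can fail without a force, nor whether $\E(t)\to0$ for every weak solution.
\end{rem}

The proofs rest on two ideas, neither of which needs a Lipschitz bound on $u$.
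\begin{enumerate}
\item We modulate the energy by the part of $u$ with frequencies below $t^{-9/20}$. This part is smooth even if $u$ is not, and the modulated energy is $o(t^{-3})$, far smaller than $\E$. The argument builds on the Fourier splitting of Schonbek and Wiegner \cite{Sch,Wie}, on the modulation by constants in \cite{CK}, and on the estimate of $\|F\|_1$ by the dissipation in \cite{HK}.
\item Because $\dv u=0$, the compression of the particles is quadratic in $\nabla u$. The natural bound $\nabla u\in L^2(\R_+\times\R^3)$ therefore controls most characteristics for all times. The cancellation goes back to Maxey \cite{Max}, and the Riccati equation expressing it is standard in the study of caustics \cite{FFS}. We combine it with a stopping time and with maximal functions along trajectories, as in Crippa and De Lellis \cite{CDL}. Slicing $f$ by initial velocities is the multiphasic point of view, for which see \cite{BEH}.
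\end{enumerate}

Section \ref{sec2} proves Theorem \ref{thm:main}. Section \ref{sec3} contains the estimates on characteristics. They give Theorem \ref{thm:all} in Section \ref{sec4} and Theorem \ref{thm:gap} in Section \ref{sec5}. Section \ref{sec6} proves Proposition \ref{prop:forced}. Constants in $\lesssim$ may depend on the solution, but not on time.

\section{Large time behavior under the critical growth condition}\label{sec2}

\subsection{Basic properties of weak solutions}

The field $\mathbf b=(v,u-v)$ belongs to $L^1_{\rm loc}(\R_+;W^{1,1}_{\rm loc}(\R^6))$ and has divergence $-3$. With $z=(x,v)$,
\begin{equation}\label{eq:growth}
\frac{|\mathbf b|}{1+|z|}\le3+\frac{|u|}{1+|v|}\mathbf 1_{|u|>1+|v|},
\end{equation}
and the integral of the last term over $\R^6$ is at most $C\|u\|_3^3\in L^1_{\rm loc}(\R_+)$. By the DiPerna-Lions theory \cite{DL}, the system
\begin{equation}\label{eq:char}
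\dot X=V,\qquad \dot V=u(t,X)-V,\qquad (X,V)|_{t=s}=z
\end{equation}
has an almost everywhere defined flow $Z(t;s,z)=(X,V)$ with the following properties. It is invertible up to null sets and satisfies the semigroup law. It pushes $\dd z$ to $e^{3(t-s)}\dd z$, and $f(s)$ to $f(t)$. At each time it is the limit, locally in measure, of the flows obtained by mollifying $u$. We omit $s$ when $s=0$.

Note that $\|\dot V(t)\|_{L^2(f_0)}^2=\D_2(t)$. The Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:F}
\|F\|_1^2\le M\D_2,\qquad \|F\|_2^2\le\|\rho_f\|_\infty\D_2 .
\end{equation}
We shall also use the Duhamel formula
\begin{equation}\label{eq:duhamel}
\widehat u(t,\xi)=e^{-t|\xi|^2}\widehat{u_0}(\xi)+\int_0^te^{-(t-s)|\xi|^2}\mathbb P(\xi)\big(\widehat F-i\,\widehat{u\otimes u}\,\xi\big)(s,\xi)\,\dd s .
\end{equation}
The projector on frequencies $|\xi|\le\lambda$ is denoted by $\Pi_\lambda$.

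\subsection{Decay of the energy}

Until the end of this section we assume $u_0\in L^1$ and \eqref{eq:crit}. Choose $T_0\ge1$ such that $\|\rho_f(t)\|_{3/2}\le t$ for $t\ge T_0$, and such that \eqref{eq:energy} holds with $s=T_j:=2^jT_0$ for every $j\ge0$. Set
\[
I_j:=[T_j,T_{j+1}],\qquad \theta_j:=T_j^{2/3}+\sup_{[T_0,T_{j+1}]}\|\rho_f\|_{3/2}.
\]
The sequence $(\theta_j)$ is nondecreasing and $\theta_j=o(T_j)$.

\begin{lem}\label{lem:decay}
We have $\E(t)\lesssim(1+t)^{-3/2}$ and $\int_t^{+\infty}\|F\|_1\lesssim(1+t)^{-1/4}$. For $t\ge1$ and $|\xi|\le1$,
\begin{equation}\label{eq:uhat}
|\widehat u(t,\xi)|\lesssim e^{-t|\xi|^2/2}+\int_{t/2}^t\|F\|_1\,\dd s+\frac1t .
\end{equation}
\end{lem}

\begin{proof}
Let $\lambda^2=4/T_j$. For large $j$, \eqref{eq:poincare} gives on $I_j$
\[
\E\le\frac12\|\Pi_\lambda u\|_2^2+\Big(\frac{T_j}8+C\theta_j\Big)\|\nabla u\|_2^2+\D_2\le\frac12\|\Pi_\lambda u\|_2^2+\frac{T_j}4\D .
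\]
Averaging over $I_j$ and using \eqref{eq:energy} on both sides, we get
\begin{equation}\label{eq:rec}
\E(T_{j+1})\le\frac14\E(T_j)+\frac12\sup_{I_j}\|\Pi_\lambda u\|_2^2 .
\end{equation}
Suppose that $\E(t)\lesssim(1+t)^{-\alpha}$ for some $\alpha\ge0$, $\alpha\ne1$. By \eqref{eq:F} and \eqref{eq:energy},
\begin{equation}\label{eq:Fj}
\int_{I_j}\|F\|_1\lesssim T_j^{(1-\alpha)/2}.
\end{equation}
For $t\in I_j$ and $|\xi|\le\lambda$, \eqref{eq:duhamel} then yields
\[
|\widehat u(t,\xi)|\lesssim1+T_j^{(1-\alpha)/2}+T_j^{-1/2}(1+T_j^{1-\alpha})\lesssim1+T_j^{(1-\alpha)/2}.
\]
The last term of \eqref{eq:rec} is thus $O(T_j^{-\beta})$ with $\beta=\min(\frac32,\alpha+\frac12)$. As $2^\beta<4$, we obtain $\E(t)\lesssim(1+t)^{-\beta}$. Taking successively $\alpha=0,\frac12,\frac34,\frac54$ proves the first claim, and \eqref{eq:Fj} gives the second.

For \eqref{eq:uhat}, split the integral in \eqref{eq:duhamel} at $t/2$. On $[0,t/2]$ use that $\|F\|_1+\|u\|_2^2$ is integrable on $\R_+$. On $[t/2,t]$ the convection term is at most $C\int_{t/2}^t(t-s)^{-1/2}s^{-3/2}\dd s\lesssim1/t$.
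\end{proof}

\subsection{The modulated energy}

Set $\lambda_j:=T_j^{-9/20}$, $h_j:=\Pi_{\lambda_j}u$, $w_j:=u-h_j$, and
\[
\mathcal H_j:=\frac12\|w_j\|_2^2+\frac12\iint f|v-h_j|^2,\qquad \mathcal D_j:=\|\nabla w_j\|_2^2+\D_2 .
\]
On $I_j$, Lemma \ref{lem:decay} gives
\begin{equation}\label{eq:h}
\|\nabla^kh_j\|_\infty\lesssim T_j^{-(3+k)/2}+\lambda_j^{3+k}T_j^{-1/4}\lesssim T_j^{-(3+k)/2},\qquad k=0,1,2 .
\end{equation}
Since $\partial_th_j=\Delta h_j+\Pi_{\lambda_j}\mathbb P(F-\dv(u\otimes u))$, we also have
\begin{equation}\label{eq:ht}
\|\partial_th_j\|_\infty\lesssim T_j^{-5/2}+\lambda_j^3\D_2^{1/2}+\lambda_j^4T_j^{-3/2}\lesssim T_j^{-5/2}+\lambda_j^3\mathcal D_j^{1/2}.
\end{equation}
The following estimate is the key to Theorems \ref{thm:main} and \ref{thm:gap}.

\begin{propo}\label{prop:mod}
We have $\displaystyle\ \sup_{I_j}\mathcal H_j+\int_{I_j}\mathcal D_j\lesssim\theta_jT_j^{-4}=o(T_j^{-3})$.
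\end{propo}

\begin{proof}
It suffices to consider large $j$. We drop this index when possible.

\emph{Step 1: the modulated inequality.} We have $\mathcal H=\E-\frac12\|h\|_2^2+\iint f(\frac12|h|^2-v\cdot h)$. The last two terms are absolutely continuous in time. By the equation for $h$ and by \eqref{eq:char},
\begin{align*}
-\frac12\frac{\dd}{\dd t}\|h\|_2^2&=\|\nabla h\|_2^2-\int F\cdot h-\int(u\cdot\nabla h)\cdot w,\\
\frac{\dd}{\dd t}\iint f\Big(\frac12|h|^2-v\cdot h\Big)&=\int F\cdot h-\iint f\,(v-h)\cdot(\partial_th+v\cdot\nabla h).
\end{align*}
In the first line we used $\int(u\cdot\nabla h)\cdot h=0$. We add these identities to \eqref{eq:energy} and use $\|\nabla u\|_2^2=\|\nabla h\|_2^2+\|\nabla w\|_2^2$. This gives $\mathcal H(t)+\int_s^t\mathcal D\le\mathcal H(s)+\int_s^t\mathcal R$, with
\[
\mathcal R=2\|\nabla h\|_\infty\mathcal H+\|h\|_2\|\nabla h\|_\infty\|w\|_2+\big(\|\partial_th\|_\infty+\|h\|_\infty\|\nabla h\|_\infty\big)\Big(M\iint f|v-h|^2\Big)^{1/2}.
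\]
By the frequency localization of $w$ and by \eqref{eq:poincare},
\begin{equation}\label{eq:coer}
\|w\|_2^2\le T^{9/10}\mathcal D,\qquad \iint f|v-h|^2\le2\D_2+2\int\rho_f|w|^2\lesssim\theta\mathcal D,\qquad\text{so that }\ \mathcal H\le o(T)\,\mathcal D .
\end{equation}
Together with \eqref{eq:h}, \eqref{eq:ht} and $\|h\|_2\lesssim T^{-3/4}$, this yields
\[
\mathcal R\lesssim\big(T^{-1}+\lambda^3\theta^{1/2}\big)\mathcal D+\big(T^{-23/10}+\theta^{1/2}T^{-5/2}\big)\mathcal D^{1/2}.
\]
Since $T^{2/3}\le\theta\lesssim T$, we get $\mathcal R\le\frac12\mathcal D+C\theta T^{-5}$. Put $e_j:=\theta_jT_j^{-4}$ and $a_j:=\mathcal H_j(T_j)$. For $s=T_j$ and for almost every $s\in I_j$, and for all $t\in[s,T_{j+1}]$, we have shown that
\begin{equation}\label{eq:modineq}
\mathcal H_j(t)+\frac12\int_s^t\mathcal D_j\le\mathcal H_j(s)+Ce_j .
\end{equation}
In particular
\begin{equation}\label{eq:block}
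\sup_{I_j}\mathcal H_j+\int_{I_j}\mathcal D_j\lesssim a_j+e_j .
\end{equation}
Now take $t=T_{j+1}$ in \eqref{eq:modineq} and average over $s\in I_j$. By \eqref{eq:coer} and \eqref{eq:block},
\begin{equation}\label{eq:contract}
\mathcal H_j(T_{j+1})\le o(1)\,a_j+Ce_j .
\end{equation}

\emph{Step 2: change of cut-off.} The function $\sigma:=(h_j-h_{j+1})(T_{j+1})$ has its frequencies in $\lambda_{j+1}\le|\xi|\le\lambda_j\le1$. Hence $\|\sigma\|_\infty\lesssim\|\sigma\|_2$ and $a_{j+1}\lesssim\mathcal H_j(T_{j+1})+\|\sigma\|_2^2$. By \eqref{eq:uhat}, \eqref{eq:F} and \eqref{eq:block},
\[
\|\sigma\|_2^2\lesssim\lambda_j^3\Big(e^{-T_{j+1}^{1/10}}+T_j(a_j+e_j)+T_j^{-2}\Big)\lesssim T_j^{-7/20}(a_j+e_j)+T_j^{-67/20}.
\]
As $T_j^{-67/20}\le T_j^{-10/3}\le e_j$, \eqref{eq:contract} gives $a_{j+1}\le\frac1{32}a_j+Ce_j$ for large $j$. Since $e_j\le16e_{j+1}$, it follows that $a_{j+1}/e_{j+1}\le\frac12a_j/e_j+C$. Thus $a_j\lesssim e_j$, and \eqref{eq:block} concludes the proof.
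\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We have $\frac{\dd}{\dd t}\int j_f=-\int F$ and $|\int j_f|^2\le2M\E\to0$. Hence $\int_0^{+\infty}\!\int F\,\dd x\,\dd t=P$.

Let $m(t,\xi)$ be the right side of \eqref{eq:duhamel} with the integral restricted to $[0,t/2]$. Recall that $\widehat{u_0}(0)=0$ and that $\|F\|_1+\|u\|_2^2$ is integrable in time. For each $\zeta\ne0$, dominated convergence gives
\[
m(t,\zeta/\sqrt t)\longrightarrow e^{-|\zeta|^2}\mathbb P(\zeta)P .
\]
For $|\xi|\le1$, the proof of \eqref{eq:uhat} shows that $|m|\lesssim e^{-t|\xi|^2/2}$ and $|\widehat u-m|\lesssim t^{-1/4}$. For $t\in I_j$ we have $\lambda_j^3t^{-1/4}=o(t^{-3/2})$ and $\lambda_j^{3/2}t^{-1/4}=o(t^{-3/4})$, while $\lambda_j\sqrt t\to+\infty$. By dominated convergence in $\zeta$,
\begin{equation}\label{eq:hU}
\|h_j(t)-U_P(t)\|_\infty=o(t^{-3/2}),\qquad \|h_j(t)-U_P(t)\|_2=o(t^{-3/4}),\qquad t\in I_j .
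\end{equation}
Proposition \ref{prop:mod} and \eqref{eq:hU} give the first part of \eqref{eq:fluid}, and
\begin{equation}\label{eq:VU}
\big\|t^{3/2}V(t)-U_P\big(1,X(t)/\sqrt t\big)\big\|_{L^2(f_0)}\longrightarrow0 .
\end{equation}
In particular $\|V(t)\|_{L^2(f_0)}\lesssim t^{-3/2}$. Since $\|U_P(t)\|_2^2=\frac23|P|^2(8\pi t)^{-3/2}$, the second part of \eqref{eq:fluid} follows.

The same bound shows that $X(t)$ has a limit $X_\infty$ for $f_0$-almost every $z$, with $\|X(t)-X_\infty\|_{L^2(f_0)}\lesssim t^{-1/2}$. This proves \eqref{eq:W2} with $\rho^\infty:=(X_\infty)_\#f_0$. Finally $U_P(1,\cdot)$ is bounded and continuous, and $U_P(1,0)=\frac23(4\pi)^{-3/2}P$. As $X(t)/\sqrt t\to0$, \eqref{eq:VU} implies \eqref{eq:tail}. \qed

\section{Uniform in time estimates on the characteristics}\label{sec3}

Here $(u,f)$ is any global weak solution. Let $\mathcal M$ be the Hardy-Littlewood maximal operator in $x$. For a suitable universal $C_0\ge1$, the function $g:=C_0\mathcal M|\nabla u|$ satisfies
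\begin{equation}\label{eq:max}
|u(t,x)-u(t,y)|\le\big(g(t,x)+g(t,y)\big)|x-y|,\qquad \|g(t)\|_2\le C\|\nabla u(t)\|_2 ,
\end{equation}
see \cite[Appendix A]{CDL}. The first inequality holds for $x,y$ outside a null set depending on $t$, and everywhere if $u(t)$ is $C^1$. Almost every characteristic avoids this set at almost every time, and we discard the others. The difference $y=X-\widetilde X$ of two characteristics then satisfies
\begin{equation}\label{eq:ode}
|\ddot y+\dot y|\le b\,|y|,
\end{equation}
with $b=g(t,X)+g(t,\widetilde X)$.

\subsection{Relative motion of two particles}

\begin{lem}\label{lem:ode}
Let $y\in W^{2,1}(0,T;\R^3)$ satisfy \eqref{eq:ode}, where $b\ge0$ and $\|b\|_{L^2(0,T)}\le1/5$.
\begin{enumerate}
\item[(i)] If $y(s)\ne0$ and $|\dot y(s)|\le\frac14|y(s)|$, then $y$ does not vanish on $[s,T]$, and $r:=|\dot y|/|y|$ satisfies there
\begin{equation}\label{eq:r}
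r(t)\le r(s)e^{-(t-s)/2}+\int_s^te^{-(t-\tau)/2}b(\tau)\,\dd\tau<\frac12 .
\end{equation}
\item[(ii)] In all cases, $|\dot y(t)|\le\frac12|y(t)|+e^{-t+\sqrt t}|\dot y(0)|$ on $[0,T]$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\frac{\dd}{\dd t}|\dot y|\le-|\dot y|+b|y|$, and so $\dot r\le-r+r^2+b$. As long as $r\le1/2$, $y$ cannot vanish and $\dot r\le-r/2+b$. This gives the first inequality in \eqref{eq:r}. Its right side is at most $\frac14+\|b\|_{L^2}<\frac12$, so (i) follows by continuity.

For (ii), assume that $|\dot y(t)|>\frac12|y(t)|$. By Gronwall's lemma $(y,\dot y)$ never vanishes, so (i) forces $|\dot y|>\frac14|y|$ on all of $[0,t]$. There $\frac{\dd}{\dd t}|\dot y|\le(4b-1)|\dot y|$, and $4\int_0^tb\le\sqrt t$.
\end{proof}

\subsection{Change of variables in position and bounds on the density}

Let $\eta:=1/100$ and
\[
\mathcal G_t:=\Big\{z\in\R^6:\ \int_0^tg(s,X(s;z))^2\,\dd s<\eta\Big\}.
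\]
Along these characteristics distances may be distorted without bound as $t$ grows. The next statement says that volumes are not compressed.

\begin{propo}\label{prop:vol}
Let $0\le\varphi\in L^1\cap L^1_v(L^\infty_x)$. For every $t\ge0$, the measure $X(t)_\#(\varphi\mathbf 1_{\mathcal G_t})$ has a density bounded by $2\|\varphi\|_{L^1_v(L^\infty_x)}$. The same holds for the flow issued from any other initial time.
\end{propo}

\begin{proof}
\emph{Step 1: smooth fields.} Assume that $u$ is smooth in $x$ with bounded derivatives, so that $|\nabla u|\le g$. Fix $v$. For two distinct points of $\mathcal G_t$ with this initial velocity, we have $\dot y(0)=0$ and $\|b\|_{L^2(0,t)}\le2\sqrt\eta=1/5$. By Lemma \ref{lem:ode}(i), $x\mapsto X(t;x,v)$ is injective on $\{x:(x,v)\in\mathcal G_t\}$.

At a point of this set, $J=\partial_xX$ solves $\ddot J+\dot J=\nabla u(s,X)J$ with $J(0)=\mathrm{Id}$ and $\dot J(0)=0$. Apply Lemma \ref{lem:ode}(i) to $y=Je$ for all $e\neq0$, with $b=g(s,X)$. It shows that $J$ is invertible on $[0,t]$, and that the operator norm of $A:=\dot JJ^{-1}$ satisfies
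\[
|A(s)|\le\int_0^se^{-(s-\tau)/2}g(\tau,X)\,\dd\tau,\qquad\text{whence}\quad\int_0^t|A|^2\le4\eta .
\]
Now $\dot A+A+A^2=\nabla u(s,X)$. Taking the trace and using $\dv u=0$,
\[
\frac{\dd}{\dd s}\tr A+\tr A=-\tr(A^2),\qquad \tr A(0)=0 .
\]
Therefore $|\log\det J(t)|\le\int_0^t|\tr A|\le3\int_0^t|A|^2\le12\eta$, and $\det J(t)\ge1/2$. Changing variables in $x$ and then integrating in $v$, we get for $0\le\psi\in C_c(\R^3)$
\begin{equation}\label{eq:push}
\int_{\mathcal G_t}\varphi(z)\,\psi(X(t;z))\,\dd z\le2\|\varphi\|_{L^1_v(L^\infty_x)}\|\psi\|_1 .
\end{equation}

\emph{Step 2: the general case.} Step 1 does not use \eqref{eq:ns}, so it applies to spatial mollifications $u_n$ of $u$. Let $g_n$, $Z_n$, $\mathcal G_t^n$ be the corresponding objects. By sublinearity of $\mathcal M$, $g_n\to g$ in $L^2((0,t)\times\R^3)$.

Let $B\subset\R^6$ be a ball. By \eqref{eq:growth}, $\int_B\sup_{s\le t}\log(1+|Z_n(s)|)\,\dd z$ is bounded uniformly in $n$, and likewise for $Z$. So the set $B_{n,L}\subset B$ on which $|Z_n|,|Z|\le L$ throughout $[0,t]$ satisfies $\sup_n|B\setminus B_{n,L}|\to0$ as $L\to+\infty$. For $\chi\in C_c([0,t]\times\R^3)$, the bound on the compression of the flows in $\R^6$ gives
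\[
\|g_n(\cdot,X_n)-g(\cdot,X)\|_{L^2((0,t)\times B_{n,L})}\le C_{L,t}\big(\|g_n-\chi\|_{L^2}+\|g-\chi\|_{L^2}\big)+\|\chi(\cdot,X_n)-\chi(\cdot,X)\|_{L^2((0,t)\times B)} .
\]
Let $n\to+\infty$, and then $\chi\to g$ in $L^2$. We find that $\int_0^tg_n(s,X_n)^2\dd s\to\int_0^tg(s,X)^2\dd s$ locally in measure. Along a subsequence, this convergence and $X_n(t)\to X(t)$ hold almost everywhere. Then $\mathbf 1_{\mathcal G_t}\le\liminf\mathbf 1_{\mathcal G^n_t}$, and \eqref{eq:push} follows from Fatou's lemma.
\end{proof}

\section{Unconditional large time behavior}\label{sec4}

In this section we prove Theorem \ref{thm:all}.

\subsection{The fluid}

By \eqref{eq:F}, $\|F\|_1\in L^2(\R_+)$. Since $\|u\|_2$ is bounded, the integral in \eqref{eq:duhamel} is $O(1/|\xi|)$ uniformly in $t$. Hence
\[
\sup_{t\ge0}\|\Pi_\lambda u(t)\|_2\le\|\Pi_\lambda u_0\|_2+C\lambda^{1/2}.
\]
The kinetic energy of the particles has derivative $O(\D_2^{1/2})$. So \eqref{eq:energy} gives $\|u(t)\|_2^2\le\|u(s)\|_2^2+C\int_s^t\D_2^{1/2}$ for almost every $s\le t$. Averaging over $s\in[t-1,t]$,
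\[
\|u(t)\|_2^2\le\sup_{s\ge0}\|\Pi_\lambda u(s)\|_2^2+\lambda^{-2}\int_{t-1}^t\D+C\Big(\int_{t-1}^t\D\Big)^{1/2}.
\]
Letting $t\to+\infty$ and then $\lambda\to0$ shows that $\|u(t)\|_2\to0$.

\subsection{The particles}

If $N=\|f_0\|_{L^1_v(L^\infty_x)}$, let $\varphi=f_0$. Otherwise let $\varphi=f_0\mathbf 1_{|v|\le N^{-1/2}}$. In both cases
\[
\|\varphi\|_{L^1_v(L^\infty_x)}\le\frac{4\pi}3N,\qquad \iint(f_0-\varphi)\le2N\E(0).
\]
Set $\mathcal G:=\bigcap_{t\ge0}\mathcal G_t$, $f^r(t):=Z(t)_\#(\varphi\mathbf 1_{\mathcal G})$ and $f^s:=f-f^r$. Proposition \ref{prop:vol} gives the bound on $\rho_{f^r}$.

For almost every $z$, the function $t\mapsto\int_0^tg(s,X)^2\dd s$ is finite and continuous. If $z\notin\mathcal G$ it reaches the value $\eta$, so that $\int_0^{+\infty}\mathbf 1_{\mathcal G_s}(z)\,g(s,X)^2\,\dd s=\eta$. We integrate against $\varphi$ and apply Proposition \ref{prop:vol} at each time $s$. With \eqref{eq:max} and \eqref{eq:energy}, we obtain
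\[
\eta\int_{\R^6\setminus\mathcal G}\varphi\le\int_0^{+\infty}\!\!\int_{\mathcal G_s}\varphi\,g(s,X)^2\,\dd z\,\dd s\le CN\int_0^{+\infty}\|g\|_2^2\,\dd s\le CN\E(0),
\]
with universal constants. This bounds the mass of $f^s$.

Next, let $k(t):=\iint f^r|v|^2$. As $\rho_{f^r}$ is bounded in $L^1\cap L^\infty$, \eqref{eq:poincare} gives $k\le2\D_2+2\int\rho_{f^r}|u|^2\lesssim\D$. Also $|k'|\le2(k\D_2)^{1/2}\lesssim\D$. Both $k$ and $k'$ are integrable, so $k(t)\to0$. This proves \eqref{eq:split}.

Finally, fix $t$ and let $\delta=e^{-t+\sqrt t}$. For $z,\widetilde z\in\mathcal G$, with initial velocities $v,\widetilde v$, Lemma \ref{lem:ode}(ii) gives
\[
|V(t)-\widetilde V(t)|\le\tfrac12|X(t)-\widetilde X(t)|+\delta|v|+\delta|\widetilde v| .
\]
We may assume $\mathcal G\neq\emptyset$. Define
\[
W_i(t,y):=\inf_{\widetilde z\in\mathcal G}\Big(\widetilde V_i(t)+\tfrac12|y-\widetilde X(t)|+\delta|\widetilde v|\Big),\qquad i=1,2,3 .
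\]
By the previous inequality, $W_i$ is finite and $\frac12$-Lipschitz, and $|V_i(t)-W_i(t,X(t))|\le\delta|v|$ on $\mathcal G$. Squaring, summing over $i$ and integrating against $\varphi\mathbf 1_{\mathcal G}$ gives \eqref{eq:mono}. \qed

\section{Self-improvement of the density bounds}\label{sec5}

We now prove Theorem \ref{thm:gap}. In both of its parts \eqref{eq:crit} holds, so the results and the notation of Section \ref{sec2} are available.

\subsection{Strong convergence below cubic growth}

\emph{Step 1: $g$ is integrable along most characteristics.} On $I_j$, \eqref{eq:h} gives $g\lesssim T_j^{-2}+\mathcal M|\nabla w_j|$. By Proposition \ref{prop:mod}, for large $j$,
\[
\int_{I_j}\!\int\rho_f\,g^2\lesssim T_j^{-3}+T_j^\gamma\int_{I_j}\mathcal D_j\lesssim T_j^{-3}+T_j^{\gamma-3},
\]
which is summable. For $n\in\mathbb N$, let $\Omega_n$ be the set of $z=(x,v)$ such that $|v|\le1$ and $\int_n^{+\infty}g(s,X(s;n,z))^2\,\dd s<\eta$. By Chebyshev's inequality,
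\begin{equation}\label{eq:omit}
\int_{\R^6\setminus\Omega_n}f(n)\le2\E(n)+\frac1\eta\int_n^{+\infty}\!\!\int\rho_f\,g^2\longrightarrow0\qquad\text{as }n\to+\infty .
\end{equation}
Fix $n$. From now on characteristics are issued from time $n$, and constants may depend on $n$. As $f(n)$ is bounded, $\varphi:=f(n)\mathbf 1_{\Omega_n}$ belongs to $L^1_v(L^\infty_x)$. By Proposition \ref{prop:vol}, $\rho^n(t):=X(t)_\#\varphi$ is bounded in $L^1\cap L^\infty$, uniformly for $t\ge n$. Hence, for large $j$,
\[
\int_{I_j}\!\int\rho^ng\lesssim T_j^{-1}+T_j^{1/2}\Big(\int_{I_j}\mathcal D_j\Big)^{1/2}\lesssim T_j^{-1}.
\]
So $\int_n^{+\infty}g(s,X)\,\dd s<+\infty$ for $\varphi$-almost every $z$. For these $z$, the function
\[
\beta(t,z):=\int_t^{+\infty}\!\!\int_n^se^{-(s-\tau)/2}g(\tau,X(\tau))\,\dd\tau\,\dd s
\]
is finite and decreases to $0$. By Section \ref{sec2}, $X(t)$ also has a limit $X(\infty)$, $\varphi$-almost everywhere.

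\emph{Step 2: convergence of each phase.} For almost every $v$, Egorov's theorem provides a compact set $K\subset\{x:\varphi(x,v)>0\}$ with the following properties. It carries all but an arbitrarily small part of the mass of $\varphi(\cdot,v)$. On $K\times\{v\}$, $\beta(n,\cdot)$ is bounded, and the convergences $\beta(t,\cdot)\to0$ and $X(t)\to X(\infty)$ are uniform.

For two distinct points of $K\times\{v\}$, apply \eqref{eq:r} with $r(n)=0$. Since $|\frac{\dd}{\dd t}\log|y||\le r$,
\[
\Big|\log\frac{|y(\infty)|}{|y(t)|}\Big|\le2\sup_{K\times\{v\}}\beta(t,\cdot),\qquad t\ge n .
\]
With $t=n$, this shows that $x\mapsto X(\infty)$ is bi-Lipschitz from $K$ onto a compact set $K'$. In particular $\mu:=X(\infty)_\#(\varphi(\cdot,v)\mathbf 1_K)$ belongs to $L^1(K')$. The maps $\Phi_t:=X(t)\circ X(\infty)^{-1}$ converge uniformly to the identity on $K'$, and their inverses are $(1+o(1))$-Lipschitz.

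Let $L\subset K'$ be compact. The measure $(\Phi_t)_\#\mathbf 1_L$ has mass $|L|$, has density at most $1+o(1)$, and is supported at distance $o(1)$ from $L$. It therefore tends to $\mathbf 1_L$ in $L^1$. These indicators span a dense subspace of $L^1(K')$, and a push-forward does not increase total variation. Hence
\[
X(t)_\#(\varphi(\cdot,v)\mathbf 1_K)=(\Phi_t)_\#\mu\longrightarrow\mu\qquad\text{in }L^1 .
\]
Enlarging $K$, we see that $X(t)_\#\varphi(\cdot,v)$ converges in $L^1$ for almost every $v$. By dominated convergence in $v$, so does $\rho^n(t)$. By \eqref{eq:omit}, $\rho_f(t)$ is then Cauchy in $L^1$, and \eqref{eq:W2} identifies the limit. This proves Theorem \ref{thm:gap}(i). \qed

\subsection{Quadratic growth implies boundedness}

Assume that $\|\rho_f(t)\|_\infty\lesssim(1+t)^\gamma$ with $\gamma=2$. We keep $\gamma$ in the formulas, since they will be used again with $\gamma=0$. Now $\theta_j\lesssim T_j^{2/3}$, so Proposition \ref{prop:mod} and \eqref{eq:F} give
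\begin{equation}\label{eq:F2}
\int_{I_j}\|\nabla w_j\|_2^2\lesssim T_j^{-10/3},\qquad \int_{I_j}\|F\|_2^2\lesssim T_j^{\gamma-10/3}.
\end{equation}
In particular $F\in L^2(\R_+;L^2)$.

\emph{Step 1: $u\in L^1_{\rm loc}(\R_+;L^\infty)$.} This is classical (see \cite{FGT}), and we recall a short proof. In Duhamel's formula, $u_0$ and $F$ are handled by $\|e^{s\Delta}\|_{L^2\to L^\infty}\lesssim s^{-3/4}$. The kernel of $e^{s\Delta}\mathbb P$ is $O((\sqrt s+|x|)^{-3})$. If $S^*$ is the symmetric decreasing rearrangement of $|S|$, it follows that
\[
\int_0^{+\infty}\|e^{s\Delta}\mathbb PS\|_\infty\,\dd s\lesssim\int_{\R^3}\frac{S^*(x)}{|x|}\,\dd x\lesssim\|S\|_{L^{3/2,1}} .
\]
This handles the convection term, because $\|u\cdot\nabla u\|_{L^{3/2,1}}\lesssim\|u\|_{L^{6,2}}\|\nabla u\|_2\lesssim\|\nabla u\|_2^2$.

\emph{Step 2: eventual regularity.} We have $\frac12\frac{\dd}{\dd t}\iint f|v|^2=-\D_2-\int F\cdot u$. Subtracting this from \eqref{eq:energy} gives the energy inequality for \eqref{eq:ns} from almost every initial time $s$. We use the following standard consequence of local well-posedness and weak-strong uniqueness (see \cite[Chapter V]{Sohr}). For such an $s$, if $\varepsilon:=\|u(s)\|_{H^1}+\|F\|_{L^2(s,s+2;L^2)}$ is small enough, then $u\in L^\infty(s,s+2;H^1)\cap L^2(s,s+2;H^2)$, with norm $O(\varepsilon)$.

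Every late enough unit interval contains such a time. Hence $u$ is a strong solution on some $[t_1,+\infty)$, with $\|\nabla u\|_2\le1$. There
\[
\frac{\dd}{\dd t}\|\nabla u\|_2^2+\|\nabla^2u\|_2^2\lesssim\|F\|_2^2+\|\nabla u\|_2^6\lesssim\|F\|_2^2+\|\nabla u\|_2^2 .
\]
We integrate from a time in $[T_j-1,T_j]$ at which $\|\nabla u\|_2^2\lesssim T_j^{-3/2}$. By Lemma \ref{lem:decay} and \eqref{eq:F2}, $\int_{I_j}\|\nabla^2u\|_2^2\lesssim T_j^{-4/3}$ for large $j$. Since $\|w_j\|_\infty^2\lesssim\|\nabla w_j\|_2\|\nabla^2u\|_2$, \eqref{eq:h} and \eqref{eq:F2} yield
\begin{equation}\label{eq:uinf}
\int_{I_j}\|u\|_\infty^2\lesssim T_j^{-2}+T_j^{-5/3-2/3}\lesssim T_j^{-2}.
\end{equation}

\emph{Step 3: the Brinkman force.} Let $a(t):=\int_0^te^{s-t}\|u(s)\|_\infty\,\dd s$. By Step 1, \eqref{eq:uinf} and Young's inequality, $\int_{I_j}a^2\lesssim T_j^{-2}$. From \eqref{eq:char} we have $|V(t)|\le e^{-t}|V(0)|+a(t)$, and $f(t,Z(t))=e^{3t}f_0$. Hence
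\begin{equation}\label{eq:ftail}
f(t,x,v)\lesssim e^{(3-q)t}|v|^{-q}\qquad\text{for }|v|\ge2a(t).
\end{equation}
We split the integral defining $j_f$ at $|v|=2a(t)+t^{-2}$. As $q>4$, for $t\ge1$,
\[
\|F(t)\|_\infty\lesssim t^\gamma\big(a(t)+t^{-2}+\|u(t)\|_\infty\big)+e^{-t},\qquad\text{so that}\quad\int_{I_j}\|F\|_\infty^2\lesssim T_j^{2\gamma-2}
\]
for large $j$. Using $\|F\|_{16/5}\le\|F\|_2^{5/8}\|F\|_\infty^{3/8}$ and \eqref{eq:F2}, we get
\begin{equation}\label{eq:Fp}
\int_{I_j}\|F\|_{16/5}^2\lesssim T_j^{\frac{11}8\gamma-\frac{17}6}.
\end{equation}
For $\gamma=2$ the exponent is $-1/12$. After increasing $t_1$, we thus have $F\in L^2(t_1,+\infty;L^{16/5})$.

\emph{Step 4: conclusion.} Write \eqref{eq:ns} as $\partial_tu-\Delta u+u=\mathbb P(F-u\cdot\nabla u)+u$, and let $k_\nu(s):=e^{-s}s^{-\nu}$. For $t>t_1$, the heat kernel estimates give
\begin{equation}\label{eq:lip}
\|\nabla u(t)\|_\infty\lesssim k_{3/4}(t-t_1)+\int_{t_1}^t\Big(k_{31/32}(t-s)\|F\|_{16/5}+k_{3/4}(t-s)\big(\|\nabla u\|_2+\|u\cdot\nabla u\|_6\big)\Big)\dd s .
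\end{equation}
We have $\|u\cdot\nabla u\|_6\lesssim\|u\|_\infty\|\nabla^2u\|_2\lesssim\|\nabla^2u\|_2^{3/2}$, which lies in $L^{4/3}(t_1,+\infty)$. Convolution with $k_{3/4}$ maps $L^{4/3}$ to $L^2$, by the Hardy-Littlewood-Sobolev inequality. Young's inequality handles the other terms. Thus $\nabla u\in L^2(t_1+1,+\infty;L^\infty)$.

Choose $n$ such that $\int_n^{+\infty}\|g\|_\infty^2<\eta$. For the flow issued from time $n$, the sets $\mathcal G_t$ have full measure. Moreover $f(n)\in L^1_v(L^\infty_x)$ by \eqref{eq:ftail}. By Proposition \ref{prop:vol}, $\rho_f$ is bounded on $[n,+\infty)\times\R^3$. It is bounded on $[0,n]\times\R^3$ by assumption.

We may now take $\gamma=0$ in \eqref{eq:Fp}. By the Cauchy-Schwarz inequality, the integrals over $I_j$ of $\|F\|_{16/5}$, $\|\nabla u\|_2$ and $\|u\|_\infty\|\nabla^2u\|_2$ are respectively $O(T_j^{-11/12})$, $O(T_j^{-1/4})$ and $O(T_j^{-5/3})$. These are summable, so \eqref{eq:lip} gives $\nabla u\in L^1(t_1,+\infty;L^\infty)$. This proves Theorem \ref{thm:gap}(ii). \qed

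\section{Failure of relaxation under a small force}\label{sec6}

We finally prove Proposition \ref{prop:forced}. The cloud is compressed by an oscillating strain, on the principle of the Paul trap \cite{Paul}. For $t_0$ large and $i=1,2,3$, set
\[
c(t):=\frac\kappa{t+t_0},\qquad s:=\sqrt{2(c+\dot c-c^2)},\qquad A_i:=-c+s\cos\Big(t+\frac{2\pi i}3\Big),\qquad b_i:=\dot A_i+A_i+A_i^2 .
\]
Then $\sum b_i=-3\dot c-3c+3c^2+\frac32s^2=0$. So $B:=\operatorname{diag}(b_i)$ is traceless, and $B,\dot B$ are bounded. As $s$ decreases to $0$, the primitives of $s\cos(t+2\pi i/3)$ are bounded. Hence $a_i:=\exp\int_0^tA_i$ is comparable to $(1+t/t_0)^{-\kappa}$.

Let $e$ be a unit vector, and write initial velocities as $v_i=e_i+A_i(0)x_i+\zeta_i$. In the affine field $e+B(t)(x-te)$, the characteristics are
\[
X_i(t)=te_i+a_i(t)\Big(x_i+\zeta_i\int_0^t\frac{\exp(-\tau)}{a_i(\tau)^2}\,\dd\tau\Big).
\]
Take $f_0:=r^{-6}\phi(x/r,\zeta/r)$, where $0<r\le1$ and $0\le\phi\in C_c^\infty(\R^6)$ has integral $1$. Let $R:=r(1+t/t_0)^{-\kappa}$. With constants independent of $r$, the formula above shows that $\rho_f\lesssim R^{-3}$, and that $|x-te|+|v-e|<C_1R$ on the support of $f(t)$.

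Let $\chi\in C_c^\infty(\R^3)$ equal $1$ on the unit ball. With $y=x-te$, define
\[
u:=\operatorname{curl}\Big[\chi\Big(\frac y{C_1R}\Big)\Big(\frac12\,e\times y+\frac13\,(By)\times y\Big)\Big].
\]
This field is divergence free and equals $e+By$ for $|y|\le C_1R$. So $f$ solves \eqref{eq:vlasov}. Put $G:=\partial_tu+u\cdot\nabla u-\Delta u-F$. It is supported in $|y|\lesssim R$, and $|G|\lesssim R^{-2}$ because $|v-u|\lesssim R$ on the support of $f$. Therefore
\[
\|G\|_1+\|G\|_{\dot H^{-1}}^2\lesssim\|G\|_1+\|G\|_{6/5}^2\lesssim R .
\]
Since $\kappa>1$, the time integral of this quantity is $O(r)$, and is at most $\delta$ for small $r$. Finally $\|\rho_f\|_{3/2}\lesssim1/R$, $\|u\|_2^2\lesssim R^3$ and $\iint f|v|^2\to1$. \qed

\end{document}
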